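# Efficient translationally invariant tensor networks for disordered spin chains at any temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

**We prove that, at any fixed temperature, the disorder-averaged Gibbs state of a spin chain with discrete disorder is approximated to error $\epsilon$ on $n$ sites by a translationally invariant matrix product operator of bond dimension $\exp O(\sqrt{\ln(n/\epsilon)})$. Continuous disorder costs only a factor $\sqrt{\ln\ln(n/\epsilon)}$ in the exponent. We also give a sampling-free algorithm with a guaranteed error and nearly linear runtime. For the random transverse field Ising model, the bond dimension is quasi-polynomial in the inverse temperature.**

## 1 Introduction

Matrix product operators (MPOs) are a standard tool for thermal states of spin chains, and for a fixed Hamiltonian their success is well understood. A bond dimension $D$ polynomial in $n/\epsilon$ gives error $\epsilon$ on $n$ sites [1,2]. Kuwahara, Alhambra and Anshu improved this to $\ln D=\tilde O(\beta^{2/3}+\sqrt{\beta\ln(n/\epsilon)})$ [3], where $\tilde O$ hides logarithms of its argument. Versions for local observables are also known [4].

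Much less is known for quenched disorder. Storing the random couplings in ancillas restores translation invariance [5,6], and Vervoort, Tang and Bultinck used this to represent the averaged Gibbs state by one uniform MPO [7]. They found numerically that a modest $D$ suffices for the random transverse field Ising model (RTFIM), but noted that no theoretical argument guarantees this. The theorems above do not supply one. Applied to the ancilla Hamiltonian they describe the annealed average, because they omit the factor $1/Z$ of each realization. The recent exact decomposition of Gibbs states into mixtures of matrix product states (MPS) [8] bounds the bond dimension of each component, but not that of the mixture.

In this work we prove that an efficient MPO exists for every chain with bounded, independent and identically distributed local couplings. At fixed temperature, $\ln D$ has the same square-root dependence on $\ln(n/\epsilon)$ as the clean bound. We then give a variant of the normalization step of Ref. [7] with a convergence proof. Finally we study the dependence on temperature, which is mild for the RTFIM but not in general. All results are analytical.

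## 2 MPO approximation of the averaged Gibbs state

We take spins of dimension $d\ge2$ and Hamiltonians $H[R]=\sum_j\tilde h_j[R_j]$ with

$$
\tilde h_j[R_j]=\sum_{a=1}^pJ_a(R_j)\,A^a_jB^a_{j+1},\qquad \sum_a|J_a|\le1 . \tag{1}
$$

The $A^a,B^a$ are Hermitian with norm at most one, and the $J_a$ are real. The $R_j$ are independent with common law $P$ and take $N_D\le\infty$ values. Bounded finite-range chains have this form after grouping sites and rescaling energies. We assume $\beta\ge1$, since a smaller $\beta$ can be absorbed in the couplings. Finite chains have open boundaries, and $C$ denotes universal constants.

The averaged state is

$$
\rho=\mathbb E\,\rho_G[R],\qquad \rho_G[R]=e^{-\beta H[R]}/Z[R].
$$

**Theorem 1.** *Let $0<\epsilon\le1$, $L=\ln(8n/\epsilon)$ and $\nu=\ln(dN_D)$. There is a bond dimension $D$ with*

$$
\ln D\le\min\Big\{e^{C\beta}\sqrt{\nu(L+\nu)},\ \ C_{\beta,d,p}\sqrt{L\ln L}\Big\} \tag{2}
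$$

*for which the following hold.*

*(a) On a chain of $n$ sites, $\rho$ is within $\epsilon$ in trace norm of a density matrix that is an MPO of bond dimension $D$.*

*(b) On the infinite chain, there is a positive, normalized MPO of bond dimension $D$, with the same tensor on every site, whose marginal on any $n$ consecutive sites is within $\epsilon$ of that of $\rho$ in trace norm.*

*The constant $C_{\beta,d,p}$ does not depend on $P$. For finite $N_D$, both statements also hold for the joint state $\sum_RP(R)|R\rangle\langle R|\otimes\rho_G[R]$ of disorder qudits and spins.*

Assume for now that $N_D$ is finite. We regard $\psi[R]=e^{-\beta H[R]/2}/\sqrt{Z[R]}$ as a unit vector in Hilbert–Schmidt space, that is, as a state of the spins and a set of mirror spins. Then

$$
|\Psi\rangle=\sum_R\sqrt{P(R)}\,|R\rangle\otimes|\psi[R]\rangle,\qquad P(R)=\prod_jP(R_j),
$$

purifies $\rho$. Let $r(\delta)$ be the least $r$ such that, for every finite chain and every cut, $\Psi$ is within $\delta$ of a vector of Schmidt rank at most $r$. The following reduction is proved in Appendix A.

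**Lemma 1.** *Statements (a) and (b), including those for the joint state, hold with $D=r(\delta)^4$ and $\delta=(\epsilon/14n)^2$.*

To bound $r(\delta)$, place the cut between sites $0$ and $1$. As in Refs. [3,9], we use a window next to the cut, consisting of sites $1,\dots,\ell$ and terms $\tilde h_0,\dots,\tilde h_\ell$. If the chain ends too early, we append uncoupled spins, which only tensors $\psi$ with a fixed vector. Write $u=(R_j)_{j<0}$ and $v=(R_j)_{j>\ell}$ for the disorder outside the window.

**Lemma 2.** *Fix $\lambda\ge1$, an integer $\ell\ge1$, and the couplings in the window. There are operators $X_i(u)$ to the left and $Y_i(v)$ to the right of the cut such that*

$$
\sup_{u,v}\Big\|\psi(u,v)-\sum_{i=1}^rX_i(u)\otimes Y_i(v)\Big\|_2\le2e^{-\lambda},\qquad
\ln r\le\ell\,(e^{C\beta}+4\ln d)+\frac{15\beta\lambda}{\ell}. \tag{3}
$$

*Likewise, a sum of $r$ products of a function of $u$ and a function of $v$ approximates $1/Z$ with relative error at most $2e^{-\lambda}$.*

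The proof has three steps: (1) express the window through transfer operators, (2) estimate $Z$ to relative accuracy $e^{-\ell}$ from a coarse description of $u$, and (3) correct this estimate with about $\lambda/\ell$ replicas.

*Step (1).* Let $H_{\rm l}$ and $H_{\rm r}$ be the Hamiltonians of the two outer blocks, with partition functions $Z_{\rm l}(u)$ and $Z_{\rm r}(v)$. Set $Z_0=Z_{\rm l}d^\ell Z_{\rm r}$ and $z=Z/Z_0$. The window terms have total norm at most $2\ell$, so

$$
e^{-2\beta\ell}\le z\le e^{2\beta\ell}. \tag{4}
$$

We use a continuous-time transfer operator (compare Ref. [10]). Expand $e^{-\tau H}$ in its Dyson series in the window terms. The insertions on bond $j$ form a list $x_j=((t_1,a_1),\dots,(t_k,a_k))$ with $k\ge0$ and $0<t_1<\dots<t_k<\tau$. Give these lists the measure $d\mu_j=\prod_i|J_{a_i}(R_j)|\,dt_i$, whose total mass is at most $e^\tau$. Then

$$
e^{-\tau H}=\int\prod_{j=0}^\ell s_j(x_j)\,d\mu_j(x_j)\;U_{\rm l}(x_0)\otimes\bigotimes_{j=1}^\ell W_j(x_{j-1},x_j)\otimes U_{\rm r}(x_\ell). \tag{5}
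$$

Here $s_j=\pm1$, and $W_j$ is a time-ordered product of operators $A^a,B^a$ on site $j$, so $\|W_j\|\le1$. The outer factors are

$$
U_{\rm l}(x)=e^{-t_1H_{\rm l}}A_0^{a_1}e^{-(t_2-t_1)H_{\rm l}}\cdots A_0^{a_k}e^{-(\tau-t_k)H_{\rm l}}
$$

and its analogue on the right. Hölder's inequality for Schatten norms gives $\|U_{\rm l}\|_{\beta/\tau}\le Z_{\rm l}^{\tau/\beta}$, and similarly for $U_{\rm r}$.

Taking the trace of (5) at $\tau=\beta$ yields

$$
z(u,v)=\langle f_u,Tg_v\rangle,\qquad T=T_1\cdots T_\ell .
$$

The operator $T_j:L^2(\mu_j)\to L^2(\mu_{j-1})$ has kernel $s_j\operatorname{tr}W_j/d$ and does not depend on $u$ or $v$. This kernel and the functions $f_u,g_v$ have modulus at most one. Hence $\|T_j\|_2\le e^\beta$ and $\|f_u\|,\|g_v\|\le e^{\beta/2}$.

At $\tau=\beta/2$ we instead expand in a Hilbert–Schmidt orthonormal product basis $e_\gamma$ of the $d^{2\ell}$ window operators:

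$$
\phi:=e^{-\beta H/2}/\sqrt{Z_0}=\sum_\gamma e_\gamma\otimes(F_u,T^\gamma G_v),\qquad T^\gamma=T_1^{\gamma_1}\cdots T_\ell^{\gamma_\ell}.
$$

The kernels are $s_j\operatorname{tr}(e_{\gamma_j}^\dagger W_j)/\sqrt d$, while $F_u=s_0U_{\rm l}/\sqrt{Z_{\rm l}}$ and $G_v=U_{\rm r}/\sqrt{Z_{\rm r}}$. These objects obey the same norm bounds as $T_j,f_u,g_v$. The pairing

$$
(F,SG)=\iint S(x,x')\,F(x)\otimes G(x')\,d\mu_0\,d\mu_\ell
$$

has norm at most $\|F\|\,\|S\|\,\|G\|$. If $S$ has rank $r$, it is a sum of $r$ tensor products.

Now let $S$ be any product of $\ell$ operators of Hilbert–Schmidt norm at most $b$. By Hölder's inequality its singular values obey $\sum_is_i(S)^{2/\ell}\le b^2$. Its best rank-$r$ approximation therefore has operator-norm error

$$
s_{r+1}(S)\le(b/\sqrt r)^\ell . \tag{6}
$$

*Step (2).* Let $\Pi$ project on the first $r_0=\lceil e^{14\beta}\rceil$ left singular vectors of $T$. The vectors $\Pi f_u$ lie in a ball of radius $e^{\beta/2}$ in $\mathbb C^{r_0}$. By the usual volume bound, this ball can be divided into at most $(1+4e^{\beta/2+7\beta\ell})^{2r_0}\le e^{20\beta\ell r_0}$ cells of diameter at most $e^{-7\beta\ell}$.

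Choose one configuration $\hat u$ in each occupied cell. For $u$ in that cell, put $\hat z=z(\hat u,v)$. By (6),

$$
|z-\hat z|\le e^{-7\beta\ell}e^{\beta\ell}e^{\beta/2}+2e^\beta e^{-6\beta\ell}\le e^{-3\beta\ell}.
$$

Together with (4), this shows that $w=z/\hat z$ satisfies $|w-1|\le e^{-\ell}$. Within a cell, $\hat z$ depends on $v$ alone.

*Step (3).* Let $m=\lceil\lambda/\ell\rceil$ and $\alpha\in\{1/2,1\}$. Define

$$
Q(w)=\sum_{k=0}^m\binom{-\alpha}{k}(w-1)^k=\sum_{k=0}^mc_kw^k .
$$

The binomial coefficients have modulus at most one. Thus $\sum_k|c_k|\le2^{m+1}$ and

$$
|w^\alpha Q(w)-1|\le\frac{1+e^{-1}}{1-e^{-1}}\,e^{-\ell(m+1)}\le e^{-\lambda}.
$$

Since $\psi=z^{-1/2}\phi$, we have, with relative error at most $e^{-\lambda}$ and the respective values of $\alpha$,

$$
\psi\approx\sum_kc_k\hat z^{-k-1/2}\,z^k\phi,\qquad z^{-1}\approx\sum_kc_k\hat z^{-k-1}\,z^k . \tag{7}
$$

Only nonnegative integer powers of $z$ remain. The $\gamma$ component of $z^k\phi$ is

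$$
\big(f_u^{\otimes k}\otimes F_u,\ (T^{\otimes k}\otimes T^\gamma)(g_v^{\otimes k}\otimes G_v)\big).
$$

The operator in the middle is again a product of $\ell$ factors, each of Hilbert–Schmidt norm at most $b=e^{\beta(m+1)}$. Replace it by its best approximation of rank $r_1=\lceil d^2b^{14}\rceil$, and do the same for $T^{\otimes k}$ in the second sum.

The resulting error involves the following factors:

- The two boundary norms multiply to at most $b$, and $\sum_k|c_k|\le b$.
- By (4), $\hat z^{-k-\alpha}\le b^{2\ell}$.
- Summing over the orthonormal $e_\gamma$ costs $d^\ell$.
- Passing to the relative error of $z^{-1}$ costs $z\le b^\ell$.

By (6), the error in either case is at most $(db^6/\sqrt{r_1})^\ell\le b^{-\ell}\le e^{-\lambda}$.

Multiply each term by the indicator function of its cell and sum over cells. This gives at most $e^{20\beta\ell r_0}(m+1)d^{2\ell}r_1$ products, which is the bound in (3). The statement on $1/Z$ follows because $Z_0$ is itself a product. ∎

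*Proof of Theorem 1.* Apply Lemma 2 to each of the $N_D^{\ell+1}$ window configurations. Their indicator functions and $\sqrt{P(R)}$ factorize across the cut. Choosing $\ell=\lceil\sqrt{\lambda/\nu}\,\rceil$, we obtain

$$
\ln r(2e^{-\lambda})\le e^{C\beta}\nu\ell+15\beta\lambda/\ell\le e^{C'\beta}\sqrt{\nu(\lambda+\nu)} .
$$

Lemma 1 with $\lambda=3L$ gives the first bound in (2). The second bound and the case $N_D=\infty$ are treated in Appendix B. ∎

Step (2) is what produces the square root. A polynomial approximation of $z^{-1/2}$ on a fixed interval would need of order $\lambda$ replicas, and the same count would then give only a polynomial bond dimension.

## 3 Algorithm

Ref. [7] alternates imaginary-time evolution with a variational inversion of a diagonal MPO $\Lambda$ close to the identity. Lemma 2 allows us to carry out this inversion by an iteration with a guaranteed error.

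**Theorem 2.** *Fix $\beta$, $d$ and a finite $N_D$. A deterministic algorithm using $n\exp\tilde O(\sqrt L)$ arithmetic operations outputs an MPO, diagonal in the disorder qudits, whose block $R$ is within $\epsilon$ of $\rho_G[R]$ in trace norm for every $R$. On the infinite chain, the disorder average of a fixed local observable can be computed to error $\epsilon$ in $\exp\tilde O(\sqrt{\ln(1/\epsilon)})$ operations.*

The last cost is smaller than any power of $1/\epsilon$, whereas independent sampling of an observable with nonzero variance needs of order $\epsilon^{-2}$ realizations. Subpolynomial algorithms were known for the free energy of clean quantum chains [11] and for Lyapunov exponents of positive random matrices [12].

*Proof.* We use three inputs.

(i) Ref. [3, Sec. IV] constructs, for $\tau\le\beta$, a polynomial $M_\tau$ in the local terms with $\|M_\tau-e^{-\tau H}\|_1\le\delta\operatorname{tr}e^{-\tau H}$. Its coefficients do not depend on those terms. Its MPO bond dimension and its cost per site are $\exp\tilde O(\sqrt{\ln(n/\delta)})$. We apply it to the controlled terms $\sum_R\tilde h_j[R]\otimes|R\rangle\langle R|$, so the bound holds in every disorder block. Tracing out the spins gives an MPS $\hat Z_\tau[R]$ that approximates $Z_\tau[R]$ with relative error $\delta$.

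(ii) Let $\mathcal T$ denote truncation of an $n$-site MPS to bond dimension $\chi$ by successive singular value decompositions. If $x$ is within $\eta$ of Schmidt rank $\chi$ at each cut, then $\|\mathcal Tx-x\|\le\sqrt n\,\eta$. The cost is polynomial in $n$ and the bond dimensions [13].

(iii) Removing a bond at distance $s$ from a local observable changes its thermal expectation value by $O(e^{-s/\xi})$, uniformly in the couplings. This is Eq. (11) in Appendix A.

We first invert $Z$ on a short chain of $n'=O(L)$ sites. Take $\delta=e^{-KL}$ for a large constant $K$, and $\Delta\tau=\beta/\lceil100\beta n'^{3/2}\rceil$. Start from $N_0=d^{-n'}$. Suppose that an MPS $N_\tau$ satisfies

$$
|N_\tau Z_\tau-1|\le\frac1{100\sqrt{n'}}\quad\text{for all }R. \tag{8}
$$

Since $|\ln(Z_{\tau+\Delta\tau}/Z_\tau)|\le n'\Delta\tau$, the entrywise product $\Lambda=N_\tau\hat Z_{\tau+\Delta\tau}$ obeys $|1-\Lambda|\le1/(10\sqrt{n'})$. We run a truncated iteration of the kind studied in Ref. [14]:

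$$
x_0=N_\tau,\qquad x_{k+1}=\mathcal T\big[N_\tau+(1-\Lambda)x_k\big].
$$

Without truncation, the fixed point is $x_*=1/\hat Z_{\tau+\Delta\tau}$. By Lemma 2, $x_*$ is within Euclidean distance $\eta=e^{O(n')}\delta$ of rank $\chi=e^{O(\sqrt{KL})}$ at every cut. The factor $e^{O(n')}$ accounts for the size and number of the entries and does not depend on $K$. Input (ii) gives

$$
\|x_{k+1}-x_*\|\le\frac{1+\sqrt{n'}}{10\sqrt{n'}}\|x_k-x_*\|+\sqrt{n'}\eta\le\tfrac15\|x_k-x_*\|+\sqrt{n'}\eta .
$$

After $O(KL)$ iterations, every entry approximates $1/Z_{\tau+\Delta\tau}$ with relative error $e^{O(n')}\delta$. We call the result $N_{\tau+\Delta\tau}$. For large $K$ this restores (8), so errors do not accumulate between time steps. We reach $\tau=\beta$ with relative error at most $\epsilon/(20n)$, at total cost $\exp\tilde O(\sqrt L)$.

For a long chain, form blocks $1,\dots,B$ of lengths between $s$ and $2s$. Scaling the term $\tilde h$ that joins blocks $i$ and $i+1$ by $t$ gives

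$$
\ln\frac{Z_{1,\dots,i+1}}{Z_{1,\dots,i}\,Z_{i+1}}=-\beta\int_0^1\langle\tilde h\rangle_t\,dt .
$$

By (iii), disconnecting blocks $1,\dots,i-1$ changes this by $O(e^{-s/\xi})$. Summing over $i$,

$$
\frac1Z=e^{O(ne^{-s/\xi})}\prod_{i=2}^{B-1}Z_i\ \prod_{i=1}^{B-1}\frac1{Z_{i,i+1}} .
$$

Choose $s=O(L)$ so that the exponent is at most $\epsilon/20$ in modulus. Each factor is a short-chain quantity computed above, and at most three factors cross any cut. Multiplying their product by $M_\beta$ for the full chain, taken with error $\epsilon/20$, gives the required MPO.

For a local observable on the infinite chain, (iii) allows $n=O(\ln(1/\epsilon))$. We then contract the disorder indices with $P$. ∎

## 4 Application to the Random Transverse Field Ising Model

The general bound on $D$ is doubly exponential in $\beta$. A much smaller one holds for the model simulated in Ref. [7],

$$
H=-\sum_jJ_j\sigma^z_j\sigma^z_{j+1}+\sum_jh_j\sigma^x_j,\qquad|J_j|+|h_j|\le1 .
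$$

**Theorem 3.** *For the RTFIM with any law of $R_j=(J_j,h_j)$, the conclusions of Theorem 1 hold with*

$$
\ln D\le C\ln(2\beta)\,(L+\ln\beta)^2 .
$$

At fixed $n$ and $\epsilon$ this is $D\le\exp O(\ln^32\beta)$. The bound is uniform over the phase diagram, including the infinite-randomness critical point.

*Proof.* By Appendix B we may take $N_D$ finite. Fix the couplings $R_j$ with $j\le0$. After a Jordan–Wigner transformation starting at site $0$, the left half is a free-fermion bath $B$. It couples to the right half through $\Gamma\otimes\sigma_1^z$, where

$$
H_B=\sum_k\omega_kc_k^\dagger c_k+\text{const},\qquad\Gamma=-J_0\sigma_0^z=\sum_kg_k(c_k+c_k^\dagger).
$$

Here $0\le\omega_k\le4$ and $\sum_kg_k^2\le1$. The imaginary-time correlation function of $\Gamma$ is

$$
G_B(t)=\sum_kg_k^2\,K_t(\omega_k),\qquad K_t(\omega)=\frac{\cosh[(\beta/2-t)\omega]}{\cosh(\beta\omega/2)},\qquad0\le t\le\beta .
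$$

For any such bath, let $\varrho_B$ be the right-half marginal of $\sum_v\sqrt{P(v)}|v\rangle\otimes|\psi(B,v)\rangle$, where now $v=(R_j)_{j\ge1}$. The marginal includes disorder qudits and mirror spins. The right-half marginal of $\Psi$ is the average of $\varrho_B$ over the left couplings. In Appendix C we prove

$$
\|\varrho_B-\varrho_{B'}\|_1\le\beta^2\sup_t|G_B(t)-G_{B'}(t)| . \tag{9}
$$

It thus suffices to approximate all baths by a short list of small ones. We use logarithmic discretization, as in impurity problems [15]. Divide the frequencies among $[0,1/\beta]$ and the intervals $[2^i/\beta,2^{i+1}/\beta]$, $i\ge0$. Only $O(\ln2\beta)$ intervals are needed.

Around the midpoint of each interval, draw a complex disc whose radius is the length of the interval. On the first disc, $|K_t|\le\cosh(3/4)/\cos(3/4)<6$. On the others $\operatorname{Re}\omega\ge1/(2\beta)$, so $|K_t|\le2/(1-e^{-1/2})<6$. By Cauchy's estimate, $K_t$ is within $12\cdot2^{-q}$ of a polynomial of degree less than $q$ on each interval.

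By Carathéodory's theorem, the part of the measure $\sum_kg_k^2\delta_{\omega_k}$ in an interval has the same moments of order $0,\dots,q-1$ as a positive measure on at most $q$ of its atoms. Making this replacement leaves $N_B=O(q\ln2\beta)$ modes and changes $G_B$ by at most $24\cdot2^{-q}$.

Next, round all frequencies and weights down to multiples of $\kappa$. On the real axis $|K_t|\le1$ and $|\partial_\omega K_t|\le\beta$, so this changes $G_B$ by at most $(\beta+N_B)\kappa$. At most $(5/\kappa)^{2N_B}$ distinct baths remain.

We can choose $q$ and $\ln(1/\kappa)$ of order $\ln(2\beta/\delta)$ so that the right side of (9) is at most $\delta^2$. For a bath of $N_B$ modes, $\varrho_B$ has rank at most $4^{N_B}$. The right-half marginal of $\Psi$ therefore has weight at most $\delta^2$ outside a subspace of dimension $(10/\kappa)^{2N_B}$. Hence

$$
\ln r(\delta)\le C\ln(2\beta)\ln^2(2\beta/\delta),
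$$

and Lemma 1 finishes the proof. ∎

## 5 Lower bound for a random Potts chain

The improvement of Section 4 cannot hold for all models. Averaging can increase the bond dimension exponentially.

**Theorem 4.** *For every integer $q\ge2$ there is a classical chain of the form (1), with $d=4q^2$, $N_D=2q$, $n=2q+1$ and $\beta=O(\ln q)$, with the following property. Each $\rho_G[R]$ is an exact MPO of bond dimension $2q$, but every MPO within $\epsilon=q^{-Cq}$ of $\rho$ in trace norm has $D\ge2^q$.*

For these chains $\sqrt{\nu(L+\nu)}=O(\sqrt q\ln q)$. The factor $e^{C\beta}$ in (2) therefore cannot be replaced by $e^{o(\beta)}$.

*Proof.* Each spin consists of a colour $c_j$ and a pointer $y_j$, both in $\{1,\dots,q\}\times\{\pm1\}$. The $R_j$ are uniform on the same set. Define

$$
e^{-\beta\tilde h_j}=(1+2q^2\delta_{c_jc_{j+1}})(1+\delta_{c_jR_j})(1+2q\,\delta_{y_jR_j}).
$$

The function $\delta_{cc'}$ is the average of $f(c)f(c')$ over all sign functions $f$. Thus (1) holds with $\beta=\ln[2(1+2q^2)(1+2q)]$. For fixed $R$, only the colour has to be passed along a bond, which gives bond dimension $2q$.

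Let $\pi$ be the stationary Markov chain that, at each step, redraws the colour uniformly with probability $1/(q+1)$. Given $R$, the colours have law $\pi(c)\prod_j(1+\delta_{c_jR_j})/z(R)$. The pointers are independent of the colours and of each other. Their transition matrix from $R_j$ is $(\mathbb 1+\Pi)/2$, where all entries of $\Pi$ equal $1/2q$.

Consider the configurations $R_x=(x,S_x)$ and $R_{q+x}=(x,S'_x)$, with $1\le x\le q$ and $S,S'\in\{\pm1\}^q$. Condition on the steps at which the colour is redrawn. These divide $\{1,\dots,2q\}$ into segments, and a segment $I$ contributes to $z$ the factor

$$
1+\frac{|I|}{2q}+\frac1{4q}\sum_{x:\ x,\,q+x\in I}(1+S_xS'_x)\ \in\ [1,e^{|I|/q}] .
$$

Only a segment crossing the middle bond can depend on $S,S'$. Sites $x$ and $q+x$ share a segment with probability $(q/(q+1))^q\ge1/e$. Consequently

$$
z=A+\sum_xa_xS_xS'_x,\qquad a_x\ge\frac1{4eq},\qquad1\le z\le e^2 .
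$$

The $2^q\times2^q$ matrix $1/z(S,S')$ is diagonalized by the characters $\prod_{x\in U}S_x$. Writing $1/z=\int_0^\infty e^{-tz}dt$, its singular values are $2^q$ times

$$
\int_0^\infty e^{-tA}\prod_{x\in U}\sinh(ta_x)\prod_{x\notin U}\cosh(ta_x)\,dt\ \ge\ \frac1A\prod_{x\in U}\frac{a_x}A\ \ge\ \theta:=e^{-2}(4e^3q)^{-q}. \tag{10}
$$

Any matrix whose entries differ from $1/z$ by less than $\theta$ thus has rank $2^q$.

Now take an MPO within $\epsilon$ of $\rho$. Keep its diagonal entries with all colours equal to a fixed $c_*$, and sum over the last pointer. To each other pointer apply $2\cdot\mathbb 1-\Pi$, the inverse of the transition matrix. Restricting to the configurations above gives a matrix of rank at most $D$, whose entries are within $4^q\epsilon$ of

$$
(2q)^{-2q}\,\pi(c_*,\dots,c_*)\,\frac{w(S)\,w(S')}{z(S,S')} .
$$

Here $w\in\{1,2\}$ and $\pi(c_*,\dots,c_*)\ge e^{-2}/2q$. After rescaling rows and columns, we have an approximation of $1/z$ with entrywise error at most $e^24^q(2q)^{2q+1}\epsilon$. For large $C$ this is less than $\theta$, so $D\ge2^q$. ∎

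## 6 Conclusion

The efficient MPO representation observed numerically in Ref. [7] exists for all chains of the form (1) at every nonzero temperature. It can be chosen positive and uniform, with a bond dimension that is subpolynomial in $n/\epsilon$ and bounded independently of the number of disorder values.

The results have some limits. The uniform tensor of Theorem 1(b) is shown to exist, while Theorem 2 constructs an MPO on a finite chain. We have not proved convergence of the particular variational scheme of Ref. [7], and our constants are too large to predict the values of $D$ used there. Theorem 4 requires a small error and a growing local dimension, so the optimal temperature dependence at fixed $d$ remains open. It would also be interesting to know whether a bond dimension polynomial in $\beta$ suffices for the RTFIM.

## A Additional details on the thermodynamic limit

We use two known results. Both hold uniformly in the length of the chain and in the bounded couplings.

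- For local $Y$, local Hermitian $V$ and fixed real $t$, the operators $e^{tH}Ye^{-tH}$ and $e^{tH}e^{-t(H+V)}$ are bounded. They change by $O(e^{-s})$ in norm when the terms of $H$ farther than $s$ from $Y$ or $V$ are dropped [16].
- Connected thermal correlations of operators $X,Y$ supported on intervals a distance $s$ apart are $O(\|X\|\|Y\|e^{-s/\xi_0})$, with constants depending only on $\beta$ and $d$ [17, Corollary I.2].

Let $H'$ be $H$ with one bond removed, at distance $s$ from an observable $O$. With $E=e^{-\beta H/2}e^{\beta H'/2}$,

$$
\langle O\rangle_H=\langle E^\dagger OE\rangle_{H'}/\langle E^\dagger E\rangle_{H'},
$$

and the denominator is at least $e^{-\beta}$. Truncating $E$ at distance $s/2$ and applying the second result gives

$$
|\langle O\rangle_H-\langle O\rangle_{H'}|\le K_0\|O\|e^{-s/\xi}, \tag{11}
$$

where $K_0$ and $\xi$ depend only on $\beta$ and $d$. Local expectation values therefore converge, uniformly in $R$, as both ends of the chain recede.

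The marginals of $\Psi$ converge as well. Let $R,R'$ agree outside an interval, and let $X,Y$ be supported in that interval. With $H=H[R]$ and $F=e^{\beta H/2}e^{-\beta H[R']/2}$,

$$
\operatorname{tr}\big(\psi[R']X\psi[R]Y\big)=\frac{\langle e^{\beta H/2}Ye^{-\beta H/2}FX\rangle_H}{\langle FF^\dagger\rangle_H^{1/2}} .
$$

The right side converges uniformly by the first result and (11). Averaging it over the exterior disorder determines all matrix elements of the marginal. The limit does not depend on how the ends recede, so it is translationally invariant. We write $\Omega_M$ for its marginal on $M$ sites.

*Proof of Lemma 1.* Put $r=r(\delta)$. For (a), input (ii) of Section 3 gives an MPS of bond dimension $r$ within $\sqrt n\,\delta$ of $\Psi$. Its normalized density matrix has bond dimension $r^2$ and trace-norm error at most $2\sqrt n\,\delta\le\epsilon$. Tracing out the mirror spins, and dephasing or tracing out the disorder qudits, increases neither quantity.

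For (b) we build a finitely correlated state [18] from a recovery map. Recovery maps have previously been used to construct MPOs for fixed Hamiltonians [19].

On a finite chain, project each of the two regions outside an interval on its $r$ leading Schmidt vectors. This discards weight at most $2\delta^2$. An interval and its complement have the same nonzero spectrum, and eigenvalues are continuous. Hence, for every $M$, there is a projector $\Pi$ of rank at most $r^2$ with

$$
\operatorname{tr}\Omega_M(1-\Pi)\le2\delta^2 .
$$

Let $S_M$ be the entropy of $\Omega_M$. By strong subadditivity, $\Delta_M=S_{M+1}-S_M$ decreases to a finite limit $\Delta_\infty$. For consecutive intervals $A,B,C$ of lengths $j,M,1$,

$$
I(A:C|B)=\Delta_M-\Delta_{M+j}\le\Delta_M-\Delta_\infty .
$$

The universal recovery theorem [20] gives a channel $\mathcal R$ from $B$ to $BC$, depending only on the state of $BC$, which recovers $ABC$ from $AB$ with trace-norm error at most $2\sqrt{I(A:C|B)}$. We can therefore fix $M$ so large that

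$$
\|\mathcal R(\Omega_{j+M})-\Omega_{j+M+1}\|_1\le\delta\quad\text{for all }j\ge0 .
$$

Here and below, channels act on the last $M$ sites.

Define the compression channel $\mathcal C(X)=\Pi X\Pi+\operatorname{tr}[(1-\Pi)X]\,\Pi/\operatorname{tr}\Pi$. By the gentle measurement lemma, it changes $\Omega_{j+M}$ by at most $2\sqrt2\delta+2\delta^2\le5\delta$.

The channel $\Phi=\mathcal C\circ\mathcal R$ maps a memory, the range of $\Pi$, to one emitted site and a new copy of the memory. Start from $\pi_0=\mathcal C(\Omega_M)$. Channels contract the trace norm, so by induction the state after $j$ steps is within $6(j+1)\delta$ of $\Omega_{j+M}$.

To make this process stationary, reset the memory to $\pi_0$ with probability $\gamma=\sqrt\delta$ after each step. Let $\mathcal E$ be $\Phi$ followed by the trace over the emitted site. The memory state $\sum_{j\ge0}\gamma(1-\gamma)^j\mathcal E^j(\pi_0)$ is then invariant, and generates a translationally invariant state.

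A reset occurs within $n$ given steps with probability at most $n\gamma$. Averaging over $j$, the $n$-site marginal therefore differs from $\Omega_n$ by at most

$$
2n\gamma+6\delta(n+1/\gamma)\le14n\sqrt\delta=\epsilon .
$$

The matrix elements of the channel on the emitted site are linear maps on $r^2\times r^2$ matrices. They form one MPO tensor of bond dimension at most $r^4$. We remove the auxiliary degrees of freedom as in (a). ∎

## B Additional details on continuous disorder

We first prove the second bound in (2) for finite $N_D$. Instead of listing the window configurations, we interpolate in the $s=p(\ell+1)$ window couplings.

Give one coupling an imaginary part of modulus at most $1/(4\beta)$, and let $Z'$ be the partition function at its real part. The Dyson series and Hölder's inequality give

$$
\|e^{-\beta H/2}\|_2\le e^{1/8}\sqrt{Z'},\qquad|Z/Z'-1|\le e^{1/4}-1 .
$$

Thus $\operatorname{Re}Z>0$, and $\psi$ is analytic in this strip with $\|\psi\|_2\le2$. The strip contains the Bernstein ellipse of parameter $\zeta=1+1/(4\beta)$.

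Interpolation at $q+1$ Chebyshev points of $[-1,1]$ then has error at most $32\beta\zeta^{-q}$ and Lebesgue constant at most $\mathcal L=1+\frac2\pi\ln(q+1)$ [21, Theorems 8.2 and 15.2]. These bounds extend to vector-valued functions by duality. Interpolating the $s$ couplings one after another gives error at most $32\beta s\mathcal L^s\zeta^{-q}$. The interpolation weights factorize across the cut, and their absolute values sum to at most $\mathcal L^s$.

At each of the $(q+1)^s$ grid points we have $\sum_a|J_a|\le p$, so Lemma 2 applies with $p\beta$ in place of $\beta$. We use it with $\lambda+s\ln\mathcal L$ in place of $\lambda$. Take $\lambda=4L$, $\ell=\lceil\sqrt{L/\ln L}\,\rceil$ and $q=\lceil KL\rceil$, with $K$ large in terms of $\beta$ and $p$. The total error is at most $3e^{-\lambda}\le(\epsilon/14n)^2$. The logarithm of the rank is

$$
s\ln(q+1)+O(\ell+L/\ell)=O(\sqrt{L\ln L}),
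$$

with constants depending only on $\beta,d,p$. Lemma 1 now gives the second bound in (2).

For an arbitrary law $P$ of the coupling vector, choose finitely supported laws converging weakly to it. Local thermal expectation values are continuous in the couplings, also on the infinite chain by (11). The averaged marginals therefore converge, while the bound on $D$ stays fixed.

For (a), the density matrices with MPO bond dimension at most $D$ form a compact set. For (b), keep only the physical output of the channel. The pairs consisting of such a channel and an invariant memory state also form a compact set. A convergent subsequence gives the required MPO in each case. The same argument applies to Theorem 3. ∎

## C Additional details for the Random Transverse Field Ising Model

Here we prove (9). A related estimate for real-time evolution with bosonic baths appears in Ref. [22].

Combine $B$ and $B'$ into one fermionic bath and couple through $\Gamma_s=\sqrt{1-s}\,\Gamma+\sqrt s\,\Gamma'$. Its correlation function is $G_s=(1-s)G_B+sG_{B'}$. Let $\Delta=\sup_t|G_B-G_{B'}|$. Define $\theta_v=e^{-\beta H(s,v)/2}/\sqrt{Z_{\rm bath}}$ and $\Theta_{vv'}=\operatorname{tr}_{\rm bath}|\theta_v\rangle\langle\theta_{v'}|$, where the trace includes the mirror bath. The right-half marginal is

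$$
\varrho_s=\sum_{v,v'}\sqrt{P(v)P(v')}\;|v\rangle\langle v'|\otimes\frac{\Theta_{vv'}}{\|\theta_v\|_2\|\theta_{v'}\|_2}. \tag{12}
$$

Expand ket and bra in the coupling $\Gamma_s\otimes\sigma_1^z$. Their time intervals join into a circle of length $\beta$. By Wick's theorem, insertions at $t_1<\dots<t_{2k}$ give the bath factor $\operatorname{Pf}[G_s(t_j-t_i)]_{i<j}$, and odd orders vanish. In particular $\varrho_0=\varrho_B$ and $\varrho_1=\varrho_{B'}$.

The derivative of the Pfaffian is

$$
\sum_{i<j}(-1)^{j-i-1}\,\partial_sG_s(t_j-t_i)\,\operatorname{Pf}_{\hat i\hat j},
$$

where the last factor omits $i$ and $j$. The sign counts the insertions between $t_i$ and $t_j$. It is reproduced by inserting the bath parity $\mathcal P$ at both times, since $\mathcal P$ commutes with the bath Hamiltonian and anticommutes with $\Gamma_s$. The series converges absolutely, and resumming the other insertions gives

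$$
\partial_s\Theta_{vv'}=\int_{0<t<t'<\beta}dt\,dt'\;\partial_sG_s(t'-t)\,\operatorname{tr}_{\rm bath}|\theta_v^{(1)}\rangle\langle\theta_{v'}^{(2)}| . \tag{13}
$$

The superscripts indicate that the unitary $\mathcal P\otimes\sigma^z_1$ is inserted at $t$ and $t'$, in the ket or the bra according to the half of the circle in which each time lies. By Hölder's inequality, $\|\theta_v^{(i)}\|_2\le\|\theta_v\|_2$.

Insert (13) into the numerator of (12). For fixed $t,t'$, the operator multiplying $\partial_sG_s$ is the partial trace of an outer product of two vectors of norm at most one. This part of $\partial_s\varrho_s$ has trace norm at most $\beta^2\Delta/2$.

The trace of (13) at $v=v'$ gives $|\partial_s\ln\|\theta_v\|_2|\le\beta^2\Delta/4$. Differentiating either denominator in (12) thus multiplies $\varrho_s$ by a diagonal operator of norm at most $\beta^2\Delta/4$. Altogether $\|\partial_s\varrho_s\|_1\le\beta^2\Delta$, and integrating over $s$ proves (9). ∎
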